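\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQQ}{\hat{\mathbb{Q}}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\llangle}{\langle\langle}
\newcommand{\rrangle}{\rangle\rangle}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dex}{d_{\mathrm{ex}}}

\begin{document}

\title[Simple loops in even Heckoid orbifolds]
{Simple loops on 2-bridge spheres in even Heckoid orbifolds:
a short proof of the Lee--Sakuma theorem}
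\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F06, 57K10}

\begin{abstract}
Lee and Sakuma determined which essential simple loops on a $2$-bridge sphere
in an even Heckoid orbifold are homotopic to one another,
and which are peripheral or torsion.
We give a short proof of their theorem.
It treats all nontrivial $2$-bridge links at once
and uses no continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a rational number $r$ and an integer $n\ge 2$.
Giving the lower tunnel of the $2$-bridge link $K(r)$ the cone angle $2\pi/n$
turns the link exterior into the \emph{even Heckoid orbifold} $\bS(r;n)$.
Its orbifold fundamental group is the \emph{even Heckoid group} $G(r;n)$.
These groups go back to Riley~\cite{Riley2},
and the orbifolds were described by Lee and Sakuma~\cite{LS-epi1}.

For non-integral $r$, Lee and Sakuma found in \cite{LS-epi2}
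the simple loops on the bridge sphere that are null-homotopic in $\bS(r;n)$.
They went on to classify all the essential simple loops on this sphere up to homotopy in $\bS(r;n)$,
and to decide which are peripheral or torsion.
The case of torus links is in \cite{LS-I}, and the other cases are in \cite{LS-II}.
The proofs apply small cancellation theory to a one-relator presentation.
They rest on a description of the relator taken from \cite{LS-links}
and on several inductions over the continued fraction of $r$.

The aim of this paper is to prove the whole theorem of \cite{LS-I,LS-II}
by one short argument. There are three simplifications.
\begin{enumerate}
\item[(i)] We replace each slope by an equivalent slope of least denominator.
The condition on the slope then becomes a single inequality.
\item[(ii)] We compare the word of a loop with the relator through a height function,
which stays close to a linear function.
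One estimate and one congruence for this function replace all the inductions.
\item[(iii)] We use the abelianization of $G(r;n)$ to show that
a peripheral simple loop is null-homotopic.
So the peripheral case needs no diagrams of its own.
\end{enumerate}

The general plan of studying reduced diagrams over this presentation is due to Lee and Sakuma,
as is the use of alternating labels to control the degrees of vertices.
Lemma~\ref{lem:levels} below is a form of their condition $C(4n)$
\cite[Proposition~4.4]{LS-epi2}, and Theorem~\ref{thm:structure} is a variant of
\cite[Theorem~4.15]{LS-I}.
We prove both directly, the latter by the usual Euler characteristic count.
(For the link groups themselves, Kim and Lee~\cite{KL}
gave a simpler verification of the small cancellation conditions.)
The estimate for heights is the classical balance property of the cutting sequence of a line;
see \cite{MH} and \cite[Chapter~2]{Lothaire}.
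We quote only three things: the presentation of $G(r;n)$,
the existence of reduced diagrams,
and a fact about a fundamental domain in the Farey tessellation.

Section~\ref{sec:results} states the theorem.
Section~\ref{sec:presentation} introduces the presentation and the heights,
Section~\ref{sec:diagrams} finds the shape of the diagrams,
and Section~\ref{sec:lemmas} contains the estimates.
The proof is completed in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Main results}
\label{sec:results}

Identify the $4$-punctured bridge sphere $\bS$ with the quotient of $\RR^2-\ZZ^2$
by the group generated by the half-turns about lattice points.
A line of slope $s\in\QQQ=\QQ\cup\{\infty\}$ in $\RR^2-\ZZ^2$
projects to a simple loop $\alpha_s$, and
\[
G(r;n)=\pi_1(\bS)/\llangle \alpha_\infty,\alpha_r^n\rrangle .
\]
The group $\pi_1(\bS)/\llangle\alpha_\infty\rrangle$ is the free group $F(a,b)$
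on the two upper meridians.
Loops are unoriented, so two loops are \emph{homotopic} in $\bS(r;n)$
when they represent elements of $G(r;n)$ that are conjugate up to inversion.
A loop is \emph{peripheral} when it represents a conjugate of a power of $a$ or $b$,
and \emph{torsion} when it represents a nontrivial element of finite order.

Write $r=q/p$ in lowest terms with $p>0$, and assume $r\notin\ZZ$.
Let $\Gamma_\infty$ be the group generated by $s\mapsto -s$ and $s\mapsto s+2$.
Let $\tau$ be the parabolic transformation that moves the Farey edges at $r$ by $2n$ units.
On the vector $(P,Q)$ representing the slope $Q/P$, it acts by
\begin{equation}
\label{eq:tau}
\tau^{\pm1}(P,Q)=(P,Q)\pm 2n(pQ-qP)\,(p,q).
\end{equation}
Put $\Gamma(r;n)=\langle\Gamma_\infty,\tau\rangle$,
and call two slopes \emph{equivalent} if they lie in one orbit of this group.

A fundamental domain for $\Gamma(r;n)$ in the hyperbolic plane is bounded by four Farey edges:
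the two adjacent edges at $\infty$ that enclose $r$,
and two edges at $r$ that enclose $\infty$ and are paired by $\tau$.
Its ideal boundary consists of $\infty$, $r$ and two closed intervals,
one of which may be a point.
Deleting from these intervals one of the two endpoints paired by $\tau$
leaves a set denoted by $I(r;n)$.
We need only the following property of this set, which concerns the Farey tessellation alone.

\begin{proposition}[{\cite[Theorem~2.2, first assertion]{LS-epi2}}]
\label{prop:domain}
Each $\Gamma(r;n)$-orbit in $\QQQ$ has exactly one point in $I(r;n)\cup\{\infty,r\}$.
\end{proposition}

\begin{maintheorem}[Lee--Sakuma \cite{LS-I,LS-II}]
\label{thm:main}
Let $r\in\QQ-\ZZ$, let $n\ge 2$ be an integer, and let $s,s'\in I(r;n)$ be rational.
\begin{enumerate}
\item If $s\ne s'$, then $\alpha_s$ and $\alpha_{s'}$ are not homotopic in $\bS(r;n)$.
\item The loop $\alpha_s$ is not peripheral.
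\item The loop $\alpha_s$ is not torsion.
\end{enumerate}
\end{maintheorem}

We also recover the result of \cite{LS-epi2} that these loops are not null-homotopic.

\section{Upper presentations and height functions}
\label{sec:presentation}

\subsection{The words $u_s$}
Let $s=Q/P$ be in lowest terms with $P>0$.
The element of $F(a,b)$ represented by $\alpha_s$ is read from a line of slope $s$ as follows.
At its point $(i,y)$ with $i\in\ZZ$, write $a^{\epsilon}$ if $i$ is even
and $b^{\epsilon}$ if $i$ is odd, where $\epsilon=(-1)^{\lfloor y\rfloor}$.
One period of a line passing just above the origin gives
\begin{equation}
\label{eq:word}
u_s=z_0z_1\cdots z_{2P-1},\qquad
z_i=\begin{cases}
a^{(-1)^{\lfloor is\rfloor}}&\text{for $i$ even},\\
b^{(-1)^{\lfloor is\rfloor}}&\text{for $i$ odd}.
\end{cases}
\end{equation}
This is Riley's formula \cite[Proposition~1]{Riley1}; see also \cite[Section~3]{LS-links}.
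Every line of slope $s$ in $\RR^2-\ZZ^2$ gives the same cyclic word $(u_s)$, up to inversion.
We have the \emph{upper presentation}
\[
G(r;n)=\langle a,b\mid u_r^n\rangle .
\]
Replacing $b$ by $b^{-1}$ changes $u_s$ into $u_{s+1}$,
and $s\mapsto s+1$ conjugates $\Gamma(r;n)$ to $\Gamma(r+1;n)$.
So we assume from now on that $0<q<p$.

The next lemma is known \cite[Theorem~2.4]{LS-epi1}. We include its short proof.

\begin{lemma}
\label{lem:equivalent}
Loops with equivalent slopes are homotopic in $\bS(r;n)$.
\end{lemma}

\begin{proof}
The maps $(x,y)\mapsto(x,1-y)$ and $(x,y)\mapsto(x,y+2x)$
preserve the letter read at each point, and they induce the generators of $\Gamma_\infty$.
The transformations $\tau^{\pm1}$ are induced by $n$-fold Dehn twists along $\alpha_r$.
Such a twist changes a loop only by inserting copies of $\alpha_r^{\pm n}$.
\end{proof}

\begin{definition}
For $s\ne r$, put $T(s)=1/(p\,|s-r|)$.
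A rational number $s\in[0,1]-\{r\}$ is \emph{admissible} if $T(s)\le np$.
\end{definition}

\begin{lemma}
\label{lem:admissible}
Every slope that is equivalent to neither $\infty$ nor $r$ is equivalent to an admissible slope.
The two slopes with $T(s)=np$ are equivalent.
\end{lemma}

\begin{proof}
Choose $s=Q/P$ in the given orbit with $P>0$ as small as possible.
Since $\Gamma_\infty$ preserves denominators, we may take $s\in[0,1]$.
By \eqref{eq:tau} and minimality, $\bigl|P-2np\,|pQ-qP|\bigr|\ge P$.
As $pQ-qP\neq0$, this gives $P\le np\,|pQ-qP|$, that is, $T(s)\le np$.
The slopes with $T(s)=np$ are represented by $(np^2,npq\pm1)$,
and $\tau^{-1}(np^2,npq+1)=-(np^2,npq-1)$.
\end{proof}

\subsection{Heights}
A word is \emph{alternating} if its letters are alternately $a^{\pm1}$ and $b^{\pm1}$.
The \emph{step} of an alternating pair of letters $xy$ is
\[
\sigma(xy)=\begin{cases}
-q&\text{if $x$ and $y$ have the same exponent},\\
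p-q&\text{otherwise}.
\end{cases}
\]
Note that $\sigma(y^{-1}x^{-1})=\sigma(xy)$, and that $x$ and $\sigma(xy)$ determine $y$.
A \emph{height function} of an alternating word $\cdots z_iz_{i+1}\cdots$
is a function $h$ with $h(i+1)-h(i)=\sigma(z_iz_{i+1})$.
It is unique up to a constant, and inverting the word negates the heights of its letters.
We call $h(i+d)-h(i)$ the \emph{rise} from $z_i$ to $z_{i+d}$,
and $d>0$ their \emph{distance}.

Let $U_s$ denote the bi-infinite periodic word with period $u_s$ or $u_s^{-1}$.
Everything below holds for either choice.
Define $p_+$ and $p_-$ by
\[
0<p_+<p,\qquad qp_+\equiv-1\pmod p,\qquad p_-=p-p_+ .
\]

\begin{lemma}
\label{lem:heights}
Let $0\le s\le1$ and $\delta=p(s-r)$.
The rise $\rho$ between two letters of $U_s$ at distance $d$ satisfies
\[
|\rho-d\delta|<p\qquad\text{and}\qquad d\equiv p_+\rho\pmod p .
\]
If $d$ is the length $|u_s|$ of $u_s$, then $\rho=d\delta$.
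\end{lemma}

\begin{proof}
Inversion preserves rises and distances, so we may take the period to be $u_s$.
Since $\lfloor(i+1)s\rfloor-\lfloor is\rfloor\in\{0,1\}$, a height function is
\[
h(i)=p\lfloor is\rfloor-qi=i\delta-p\,(is-\lfloor is\rfloor).
\]
The first expression gives the congruence, and the second gives the other assertions.
\end{proof}

For $s=r$, this function has period $p$ and takes $p$ consecutive integer values.
Put $\kappa=(p-1)/2$.
The \emph{level} $\lambda$ of a letter of the cyclic word $(u_r^{\pm n})$
is its height, normalized to lie in $\{-\kappa,-\kappa+1,\dots,\kappa\}$.
Inversion negates levels.
A letter is \emph{high} if its level is $\kappa$, \emph{low} if its level is $-\kappa$,
and \emph{special} in either case.
A \emph{segment} is a subword of $(u_r^{\pm n})$ together with the levels of its letters.
Its \emph{weight} is the number of its special letters.

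\begin{example}
For $r=2/5$ we have $u_r=abab^{-1}a^{-1}baba^{-1}b^{-1}$ and $p_+=2$.
The levels are $2,0,-2,1,-1,2,0,-2,1,-1$.
\end{example}

\begin{lemma}
\label{lem:levels}
\begin{enumerate}
\item Any $p$ consecutive letters of $(u_r^{\pm n})$ take each level once.
There are $4n$ special letters. They are alternately high and low,
and the distance from a high letter to the next low letter is $p_+$.
\item If two cyclic permutations of $u_r^{n}$ or $u_r^{-n}$ begin with the same word $w$,
and $w$ has weight at least $2$ in one of them, then they are the same word.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every step is congruent to $-q$ modulo $p$, and $q$ is prime to $p$.
The rise from a high letter to a low letter is $1-p$,
so their distance is congruent to $p_+$.

(2) The two sequences of levels along $w$ differ by a constant.
One of them contains both $\kappa$ and $-\kappa$, so the constant is $0$.
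From a given level, exactly one of the two steps leads to a value in $[-\kappa,\kappa]$.
Hence a letter and its level determine the next letter and its level.
\end{proof}

\section{Small cancellation theory}
\label{sec:diagrams}

We use disk and annular diagrams over the upper presentation as in \cite[Chapter~V]{LySch},
with every edge labelled by one letter.
The boundary of each face reads $(u_r^{\pm n})$.
A diagram is \emph{reduced} if, for every edge with faces on both sides,
the two words read around these faces, starting along that edge in the same direction, are different.

\begin{lemma}[{\cite[Theorem~V.1.1, Lemmas~V.2.1 and~V.5.2]{LySch}}]
\label{lem:diagrams}
Let $u$ and $v$ be nonempty cyclically reduced words.
If $u=1$ in $G(r;n)$, then $u$ is the boundary label of a reduced disk diagram.
If $u$ and $v$ are nontrivial and conjugate in $G(r;n)$, but not conjugate in $F(a,b)$,
then there is a reduced annular diagram with outer boundary label $u$
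and inner boundary label $v^{-1}$.
In both cases the diagram is connected and has at least one face.
\end{lemma}

An annular diagram is a \emph{necklace} if it consists of faces $D_1,\dots,D_N$ $(N\ge1)$
arranged as follows, with indices modulo $N$.
The boundary of $D_i$ is $A_iA_i'^{\,-1}$,
the two boundary cycles of the diagram, read in the same direction,
are $A_1\cdots A_N$ and $A_1'\cdots A_N'$,
and $A_i,A_i',A_{i+1},A_{i+1}'$ meet at a vertex of degree $4$.
We regard the paths $A_i$ and $A_i'$ as segments, with the levels coming from $D_i$.

\begin{theorem}[Structure Theorem]
\label{thm:structure}
Let $M$ be a reduced disk or annular diagram with at least one face.
Suppose that each boundary label, as a cyclic word, is alternating
and contains no segment of weight greater than $2n+2$.
Then $M$ is annular, and one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is a necklace in which all $A_i$ and $A_i'$ have weight at least $2$.
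\item[(b)] $n=2$, and each boundary label is cyclically a product of segments of weight $6$.
\end{enumerate}
\end{theorem}

\begin{proof}
View the $1$-skeleton of $M$ as a connected graph on the $2$-sphere.
Its complementary regions are the faces of $M$ and $c$ \emph{exterior regions},
where $c=1$ for a disk diagram and $c=2$ for an annular one.
Every region has an alternating label.
Thus $a$-edges and $b$-edges alternate around each vertex, and all degrees are even.
The graph is not a circle, since otherwise a boundary label would be a segment of weight $4n>2n+2$.
Erase the vertices of degree $2$, and call the resulting edges \emph{arcs}.
Every remaining vertex has degree at least $4$.

The boundary cycle of a face $D$ is divided into \emph{sides}, each running along one arc.
Call a side \emph{exterior} if an exterior region lies across it, and \emph{interior} otherwise.
Let $\dex(D)$ and $\din(D)$ be the numbers of sides of each kind.
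Let $B$ be the number of arcs with exterior regions on both sides.
By Euler's formula, the sum of $4-\deg$ over all vertices and all regions is $8$.
The degrees of the exterior regions add up to $2B+\sum_D\dex(D)$. Hence
\begin{equation}
\label{eq:euler}
\sum_D\bigl(4-\din(D)-2\dex(D)\bigr)=(8-4c)+2B+\sum_v(\deg v-4).
\end{equation}

An interior side has weight at most $1$, by Lemma~\ref{lem:levels}(2) and because $M$ is reduced.
An exterior side has weight at most $2n+2$.
The weights of the sides of $D$ add up to $4n$.
So $\din(D)\ge4n\geq 8$ if $\dex(D)=0$, and $\din(D)\ge 2n-2\ge2$ if $\dex(D)=1$.
Therefore no term on the left of \eqref{eq:euler} is positive.
A term vanishes only in the following two cases:
\begin{itemize}
\item $D$ is a \emph{bigon}: $\dex(D)=2$ and $\din(D)=0$.
Each side then has weight at least $2n-2\ge2$.
\item $D$ is a \emph{triangle}: $\dex(D)=1$ and $\din(D)=2$.
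Then $n=2$ and the exterior side has weight $6$.
\end{itemize}
No term on the right of \eqref{eq:euler} is negative.
It follows that $c=2$, $B=0$, all vertices have degree $4$,
and all faces are bigons or triangles.

If all faces are triangles, then (b) holds, since $B=0$.
Otherwise consider a corner of a bigon.
The two adjacent corners at that vertex belong to exterior regions.
As $B=0$, the opposite corner belongs to a face.
That corner lies between two exterior sides, so the face is a bigon.
Continuing in this way, we obtain a closed chain of bigons
that contains all four arcs at each of its vertices.
By connectedness it is all of $M$, and (a) holds.
\end{proof}

\section{Technical lemmas}
\label{sec:lemmas}

In this section $s$ is admissible and $T=T(s)$.
We state Lemmas~\ref{lem:estimates} and~\ref{lem:jumps} for $s>r$, so that $\delta=1/T$.
The case $s<r$ follows by the \emph{mirror symmetry},
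which replaces $b$ by $b^{-1}$, $r$ by $1-r$, and $s$ by $1-s$.
Indeed, inverting $b$ turns $u_s$ into $u_{s+1}$,
and $(u_{s+1})=(u_{1-s}^{\pm1})$ by the proof of Lemma~\ref{lem:equivalent}.
This symmetry preserves $T$ and negates all steps and levels.
It interchanges high with low, and $p_+$ with $p_-$.

\begin{lemma}
\label{lem:estimates}
Suppose that $s>r$, and let $k\ge1$ be an integer.
\begin{enumerate}
\item If $U_s$ contains a segment of weight $2k$ whose first special letter is high,
then $T>(k-1)p+p_+$.
In particular, this inequality holds if $U_s$ contains a segment of weight at least $2k+1$.
\item If $T\ge(k-1)p+p_+$, then the rise between two letters of $U_s$
at distance at most $kp$ is at most $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first and last special letters are at distance $d=(k-1)p+p_+$,
and the rise between them is $1-p$.
Lemma~\ref{lem:heights} gives $1-p>d/T-p$, that is, $T>d$.

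(2) Suppose that the rise is $p+e$ with $e\ge1$, at a distance $d\le kp$.
Lemma~\ref{lem:heights} gives $d>eT$ and $d\equiv ep_+\pmod p$.
Thus $d-ep_+$ is a multiple of $p$ smaller than $kp$. Hence
$d\le ep_++(k-1)p\le eT$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:order}
For admissible $s$, the word $U_s$ contains no segment of weight greater than $2n+2$,
and $u_s$ has infinite order in $G(r;n)$.
\end{corollary}

\begin{proof}
Such a segment would give $T>np$, by Lemma~\ref{lem:estimates}(1) with $k=n+1$.
By Theorem~\ref{thm:structure}, no nonzero power of $u_s$ bounds a reduced disk diagram.
Now apply Lemma~\ref{lem:diagrams}.
\end{proof}

Call $s$ \emph{close} (to $r$) if either $s>r$ and $T\ge p+p_+$,
or $s<r$ and $T\ge p+p_-$.
By Lemma~\ref{lem:estimates}(1) with $k=2$,
the slope $s$ is close whenever $U_s$ contains a segment of weight at least $5$.

Now suppose that $(u_s^{\pm1})=(A_1\cdots A_N)$,
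where each $A_i$ is a segment of weight at least $2$.
We regard the $A_i$, for $i\in\ZZ$, as consecutive subwords of $U_s$.
If $x$ is the last letter of $A_i$ and $y$ is the first letter of $A_{i+1}$,
the $i$-th \emph{jump} is the integer
\[
j_i=\lambda(x)+\sigma(xy)-\lambda(y).
\]
The rise from a letter of level $\lambda_1$ in $A_i$
to a letter of level $\lambda_2$ in $A_{i+1}$ is then $j_i+\lambda_2-\lambda_1$.
So the jumps add up to the rise over one period.
By Lemma~\ref{lem:heights} and the definition of $j_i$,
\begin{equation}
\label{eq:jumps}
|j_1+\dots+j_N|=|u_s|/T,\qquad |j_i|\le 2p-2 .
\end{equation}

\begin{lemma}
\label{lem:jumps}
In this situation, suppose that $s>r$.
\begin{enumerate}
\item If a high letter of $A_i$ and a low letter of $A_{i+1}$ are at distance $d$,
then $j_i>d/T-1$. In particular $j_i\ge0$.
\item If $s$ is close, then $j_i\in\{0,1\}$ for all $i$, and $|u_s|\le NT$.
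\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rise is $j_i+1-p$, and it exceeds $d/T-p$ by Lemma~\ref{lem:heights}.

(2) By Lemma~\ref{lem:levels}(1), at most $p-1$ letters of $A_i$ follow its last low letter,
and at most $p-1$ letters of $A_{i+1}$ precede its first high letter.
These two letters are therefore at distance less than $2p$.
The rise between them is $j_i+p-1$,
so $j_i\le1$ by Lemma~\ref{lem:estimates}(2) with $k=2$.
The last assertion follows from \eqref{eq:jumps}.
\end{proof}

\section{Proof of Main Theorem~\ref{thm:main}(1)}
\label{sec:proof1}

By Proposition~\ref{prop:domain} and Lemmas~\ref{lem:equivalent} and~\ref{lem:admissible},
it is enough to prove the following statement:
\emph{if $s$ and $s'$ are admissible and $u_s$ is conjugate to $u_{s'}^{\pm1}$ in $G(r;n)$,
then $s=s'$ or $T(s)=T(s')=np$.}
Write $T=T(s)$ and $T'=T(s')$.

The steps of the cyclic word $(u_s^{\pm1})$ determine $s=Q/P\in[0,1]$:
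there are $2P$ of them, and $2Q$ are equal to $p-q$.
So we may assume that $u_s$ is not conjugate to $u_{s'}^{\pm1}$ in $F(a,b)$.
By Lemma~\ref{lem:diagrams} and Corollary~\ref{cor:order},
there is an annular diagram $M$ with boundary labels $u_s$ and $u_{s'}^{\pm1}$
to which Theorem~\ref{thm:structure} applies.

Suppose that alternative (b) holds, so that $n=2$ and $(u_s)$ is a product of $N$ segments of weight $6$.
Then $s$ is close, and $|u_s|\le NT\le 2pN$ by Lemma~\ref{lem:jumps}(2) or its mirror image.
But each of the segments has more than $2p$ letters,
because its first and fifth special letters are at distance $2p$.
This is a contradiction.

Hence $M$ is a necklace, with
$(u_s^{\pm1})=(A_1\cdots A_N)$ and $(u_{s'}^{\pm1})=(A_1'\cdots A_N')$.
Let $j_i$ and $j_i'$ be the jumps of these two decompositions.

\begin{lemma}
\label{lem:vertex}
Let $x,x'$ be the last letters of $A_i,A_i'$,
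and let $y,y'$ be the first letters of $A_{i+1},A_{i+1}'$.
Then $j_i+j_i'\in\{0,\pm2p\}$. If $j_i+j_i'>0$, then
\[
\sigma(xy)=\sigma(x'y')=p-q,\qquad \sigma(xx'^{\,-1})=\sigma(y^{-1}y')=-q .
\]
\end{lemma}

\begin{proof}
Reading around $D_i$ and $D_{i+1}$, we find
$\sigma(xx'^{\,-1})=-\lambda(x')-\lambda(x)$ and
$\sigma(y^{-1}y')=\lambda(y')+\lambda(y)$. Thus
\[
j_i+j_i'=\sigma(xy)+\sigma(x'y')-\sigma(xx'^{\,-1})-\sigma(y^{-1}y').
\]
The product of the eight exponents in these four pairs is $1$.
So an even number of the four steps are $p-q$, and the others are $-q$.
The lemma follows.
\end{proof}

\medskip
\noindent{\bf Case 1.} {\it One of $s,s'$ is close.}
\medskip

By symmetry we may assume that $s$ is close and $s>r$.
Then $j_i\in\{0,1\}$ and $|j_i'|\le2p-2$, so Lemma~\ref{lem:vertex} gives $j_i'=-j_i$.
By \eqref{eq:jumps} and Lemma~\ref{lem:jumps}(2), we have $|u_{s'}|/T'=|u_s|/T\le N$.
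Each face has $2np$ edges, so
\[
2npN=|u_s|+|u_{s'}|\le N(T+T')\le 2npN .
\]
Hence $T=T'=np$.

\medskip
\noindent{\bf Case 2.} {\it Neither $s$ nor $s'$ is close.}
\medskip

We may assume that $s>r$.
The weights of $A_i$ and $A_i'$ are at most $4$ and add up to $4n$.
So $n=2$, and all these weights are $4$.
By Lemma~\ref{lem:estimates}(1) with $k=2$,
the special letters of $A_i$ occur in the order low, high, low, high.
Continuing around $D_i$, we find the same order in $A_i'^{\,-1}$.
It also holds in $A_i'$, since inversion both reverses the order and interchanges high with low.
If $s'<r$, the mirror image of Lemma~\ref{lem:estimates}(1) would make $s'$ close.
So $s'>r$, and the rest of the argument applies to both boundary cycles.

The distance from the first high letter of $A_i$ to the last low letter of $A_{i+1}$ exceeds $2p$,
while $T<2p$.
So $j_i>0$ by Lemma~\ref{lem:jumps}(1), and likewise $j_i'>0$.
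Thus at every vertex the four steps are those displayed in Lemma~\ref{lem:vertex}.
We keep the notation of that lemma.

In $\partial D_i$, the letter $x$ is followed by a step $-q$, so $\lambda(x)-q\ge-\kappa$.
The rise from the last low letter of $A_i$ to $y$ is therefore
\[
\kappa+\lambda(x)+(p-q)\ge p ,
\]
and the distance between these letters is at most $p$.
Both parts of Lemma~\ref{lem:estimates}, with $k=1$, show that the rise is exactly $p$.
By the congruence in Lemma~\ref{lem:heights}, the distance is exactly $p$.
So exactly $p-1$ letters of $A_i$ follow its last low letter.
Similarly, in $\partial D_{i+1}$ the letter $y$ is preceded by a step $-q$,
so $\lambda(y)+q\le\kappa$.
The rise from $x$ to the first high letter of $A_{i+1}$ is then at least $p$.
By the same argument, exactly $p-1$ letters of $A_{i+1}$ precede that letter.

Consequently every $A_i$ and every $A_i'$ consists of $p-1$ letters,
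then a stretch from a high letter to the next low letter, then $p-1$ more letters.
All these segments thus have the same sequence of levels, and so the same sequence of steps.
Every step between consecutive segments is $p-q$.
The two boundary labels therefore have the same steps, and $s=s'$.

This proves Main Theorem~\ref{thm:main}(1). \qed

\section{Proof of Main Theorem~\ref{thm:main}(2) and (3)}
\label{sec:proof2}

Let $s=Q/P\in I(r;n)$.
By Proposition~\ref{prop:domain} and Lemmas~\ref{lem:equivalent} and~\ref{lem:admissible},
the loop $\alpha_s$ is homotopic to a loop of admissible slope.
So $u_s$ has infinite order by Corollary~\ref{cor:order}. This proves (3).

For (2), let $v_s\in\ZZ^2$ be the vector of exponent sums of $a$ and $b$ in $u_s$.
In \eqref{eq:word} we have $z_{2P-i}=z_i^{-1}$ for $0<i<P$.
Also $z_0=a$, while $z_P$ is $a^{-1}$ for even $P$ and $b^{\pm1}$ for odd $P$.
Hence $v_s$ is $(0,0)$ or $(1,\pm1)$, and the same is true of $v_r$.

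Suppose that $u_s$ is conjugate to $a^t$ in $G(r;n)$.
Abelianizing, we obtain
\[
v_s-(t,0)=kn\,v_r\qquad\text{for some }k\in\ZZ .
\]
The second coordinate of $v_s$ is divisible by $n\ge2$, so $v_s=0$.
Then the second coordinate of $kv_r$ vanishes, so $kv_r=0$ and $t=0$.
Thus $u_s=1$, although $u_s$ has infinite order.
For $b^t$, the same argument applies to the first coordinates.
This proves (2). \qed

\end{document}
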